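\documentclass[a4paper,10pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,cmll}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{deff}[theorem]{Definition}

\newcommand{\SMLL}{\textsf{SMLL}}
\newcommand{\SIAM}{\textsf{SIAM}}
\newcommand{\ax}{\mathsf{ax}}
\newcommand{\cut}{\mathsf{cut}}
\newcommand{\onelk}{\mathsf{one}}
\newcommand{\der}{\mathsf{?d}}
\newcommand{\con}{\mathsf{?c}}
\newcommand{\wk}{\mathsf{?w}}
\newcommand{\inl}{\mathsf{inl}}
\newcommand{\inr}{\mathsf{inr}}
\newcommand{\lft}{\mathbf{l}}
\newcommand{\rgt}{\mathbf{r}}
\newcommand{\sig}{\mathsf{sig}}

\title{The Geometry of Deadlock Freedom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Correct proof-nets with synchronization have deadlock-free multi-token
machines, but so do many incorrect structures. We determine exactly which
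structures are deadlock-free in every correct context, allowing exponentials,
fixpoints, choice, and synchronization on arbitrary multiplicative formulas.
They are characterized by a winning condition, and they form the greatest
deadlock-free class that contains the nets and is closed under cut. In the
multiplicative case the condition has a geometric form, is coNP-complete, and
tells on which formulas it is safe to synchronize. In general it is
$\Pi^0_1$-complete.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%
The Geometry of Interaction describes a proof of Linear Logic by the journeys
of tokens through a graph. When several tokens travel together and wait for
each other, this description becomes a model of concurrent computation, and
deadlocks become possible. Dal Lago, Faggian, Hasuo and Yoshimizu~\cite{DFHY}
showed that logic can exclude them. Their system \SMLL\ adds synchronization
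links to multiplicative proof-nets, and their main theorem
\cite[Theorem~4.3]{DFHY} says that the multi-token machine of a correct net,
the \SIAM, always reaches a final state. Deadlock freedom was later extended to
nets with exponentials and fixpoints~\cite{DFVY15} and with
effects~\cite{DFVY17}.

In all these results, correctness is only a sufficient condition, and
synchronization is restricted to polarized formulas. One can try to relax the
criterion step by step, but it is not clear that this process has a limit. Two
structures may each behave well against all nets and still deadlock against one
another, in which case there would be no best criterion.

We show that there is a best criterion, and we identify it. The paper makes
three contributions.
\begin{itemize}
\item We define \emph{safety}, a condition on the states of the machine of one
  open structure. We prove that a structure is safe \emph{if and only if} it is
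  deadlock-free in every correct context, and that safe structures compose
  (Theorems~\ref{th:comp} and~\ref{th:main}). Hence every deadlock-free
  discipline that accepts the nets and is closed under cut accepts only safe
  structures. This holds with exponentials, fixpoints and multi-boxes, and with
  sync links on arbitrary multiplicative formulas.
\item For multiplicative structures, we reduce safety to the absence of certain
  chordless cycles (Theorem~\ref{th:crown}). We then answer the question with
  which~\cite{DFHY} ends: it is safe to synchronize on a formula exactly when
  all its atoms have the same sign (Theorem~\ref{th:formulas}).
\item We determine the cost of being exact. Safety is coNP-complete for
  multiplicative structures (Theorem~\ref{th:conp}) and $\Pi^0_1$-complete in
  general (Theorem~\ref{th:undec}).
\end{itemize}
The proofs use neither cut elimination nor the earlier deadlock freedom
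theorems.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Token Machines and Their Contexts}\label{sec:informal}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
An axiom of conclusions $1,\bot$ is a wire: a token enters at $\bot$ and leaves
at $1$. Here are three incorrect structures made of such wires.

First, join the two ends of a wire with a tensor, obtaining $1\otimes\bot$. In
isolation the machine runs well. However, a net of the dual type $\bot\parr1$
may wait for our output before it provides our input, and then nothing moves.

Second, take two wires and tensor their ends in pairs, obtaining the conclusions
$\bot\otimes\bot$ and $1\otimes1$. There is a switching cycle, but a correct
context cannot make either input wait for either output. This structure is
harmless.

Third, go back to the first example and put a dereliction below the output,
obtaining $\wn1\otimes\bot$. The structure calls a server, and passes it a token
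once it has received one. The switching cycle is still there, and the token even
travels along it. Yet this structure too is harmless. The context has type
$\oc\bot\parr1$, and its output cannot wait for something that happens inside a
call, since it has to be produced also when there is no call. So orienting the
switching cycles does not give an exact criterion.

\paragraph{Blame.}
When a machine stops with some tokens missing from its conclusions, we use the
types to decide whether the structure or its environment is to blame. A
structure is safe if, whenever it stops too early, the environment is to blame.
The delicate point, as the third example shows, is how blame propagates across
the exponentials.

\paragraph{Some Related Work.}
Asperti~\cite{Asperti} read multiplicative correctness as deadlock freedom.
B\'echet~\cite{Bechet} proved that an incorrect cut-free multiplicative
structure reduces, in a suitable environment, to a deadlocked or disconnected
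one. Theorem~\ref{th:main} is a statement of the same kind for the \SIAM, where
the answer is no longer the usual criterion. Pagani~\cite{Pagani} found that
exponentials make some switching cycles invisible to coherent semantics.

The three-valued payoff that we use for $\otimes$ and $\parr$ comes from game
semantics~\cite{Mellies,CP}, where winning strategies are known to
compose~\cite{CGW}. There the payoff of $\oc A$ is the tensor of the payoffs of
its copies, a clause which rejects our third example. We use different
exponential clauses together with a condition on calls, and composition then
needs a new argument (Lemma~\ref{lem:prune}).

Chordless cycles are Retor\'e's idea~\cite{Retore}. Simmons and
Kissinger~\cite{SK} characterize the causally consistent wirings of higher-order
processes by proof-nets with directed axioms. Their problem is coNP-complete,
through the theorem of Nguy\~{\^e}n and Stra{\ss}burger on pomset
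logic~\cite{NS}. Theorems~\ref{th:crown} and~\ref{th:conp} are operational
counterparts of those results, for structures with cuts, boxes and sync links.
Finally, Chardonnet, Dal Lago, Hoshino and Pistone~\cite{CDHP} give a sound and
complete type system for the deadlocks of a token machine that compiles a given
linear quantum $\lambda$-term into a circuit.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Structures and the \SIAM}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
We follow~\cite{DFHY,DFVY15}, but we let the environment decide which inputs to
provide.

\subsection{Structures and Correctness}
\emph{Formulas} are given by
\[
A::=1\mid\bot\mid A\otimes A\mid A\parr A\mid\oc A\mid\wn A ,
\]
with the usual negation. The \emph{atoms} are $1$ and $\bot$. We read
propositional variables $X,X^\bot$ as $1,\bot$, which changes neither the machine
nor the switching paths. A formula is \emph{multiplicative} if it has no
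modality. It is \emph{homogeneous} if, moreover, its atoms are all $1$ (it is
then \emph{positive}) or all $\bot$ (\emph{negative}). The polarized formulas
of~\cite{DFHY} are homogeneous, and so are $1\parr1$ and $\bot\otimes\bot$.

A \emph{structure} is a finite graph with typed edges, possibly empty or
disconnected. It is built from the usual links $\ax$, $\cut$, $\otimes$,
$\parr$, $\onelk$, $\der$, $\con$, $\wk$ and from the following ones.
\begin{itemize}
\item A \emph{sync link} has $n\geq1$ premisses and $n$ conclusions. The $i$-th
  premiss and the $i$-th conclusion have the same type, which is any
  multiplicative formula.
\item A \emph{$\bot$-box} has conclusions $\bot,\Gamma$, the first being its
  \emph{lock}. It has one or more \emph{contents}, each a structure of
  conclusions $\Gamma$.
\item An \emph{exponential box} has conclusions $\oc A,\wn\Gamma$ and a content
  of conclusions $A,\wn A^\bot,\wn\Gamma$. This is the fixpoint box
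  of~\cite{DFVY15}. Ordinary promotion is the case in which $\wn A^\bot$ comes
  from a weakening.
\end{itemize}
A structure is \emph{multiplicative} if all its formulas are,
\emph{choice-free} if each $\bot$-box has one content, and \emph{closed} if it
has no conclusions at all.

The \emph{in-edges} of a sync link on homogeneous formulas are its positive
premisses and negative conclusions. Its other edges are \emph{out-edges}. A
\emph{switching cycle} is a simple undirected cycle that uses at most one premiss
of each $\parr$ or $\con$ link and at most one out-edge of each sync link, a box
counting as a single link. A \emph{net} is a structure whose sync links act on
homogeneous formulas, and which has no switching cycle at any depth. Every
\SMLL\ net is a net in this sense.

A \emph{context} is a net that may also contain \emph{holes}, at any depth. A
hole is a link with no premisses and arbitrary conclusions, and it can be filled
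with any structure having those conclusions.

\subsection{The Machine}
\paragraph{Moves.}
Copies are named by \emph{signatures}
$\sigma,\rho::=\star\mid\inl(\sigma)\mid\inr(\sigma)\mid\langle\sigma,\rho\rangle$.
The only \emph{move} of an atom is the empty word $\varepsilon$. The moves of
$A\otimes B$ and of $A\parr B$ are $\lft m$, for $m$ a move of $A$, and $\rgt m$,
for $m$ a move of $B$. The moves of $\oc A$ and of $\wn A$ are $\sigma\delta$,
where $\delta$ is a fixed symbol, and $\sigma m$, for $m$ a move of $A$.

A move $u\sigma\delta$ points to a modality and is called a \emph{request}. It
\emph{encloses} all other moves that begin with $u\sigma$. The remaining moves
point to atoms. A move is \emph{positive} if it points to $1$ or $\wn$, and
\emph{negative} otherwise.

A \emph{configuration} of $A$ is a finite set $x$ of moves containing every
request that encloses one of its members. If the word $u$ leads to a subformula
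$B$, then $x/u$ is the configuration of $B$ made of the moves $m$ with $um\in x$.
The \emph{body} of a request $u\sigma\delta\in x$ is $x/u\sigma$. We say that
$x$ is \emph{complete} if it contains every move that points to an atom and whose
enclosing requests are all in $x$.

\paragraph{Positions.}
A \emph{position} $(e,m,t)$ consists of an edge $e$, a move $m$ of its type, and
a \emph{stack} $t$ with one signature for each exponential box around $e$. There
are also \emph{rest positions}. Each $\bot$-box has one for each stack, which
records that it is unlocked. Each copy of an exponential box has one, which
records that the copy is open; we write it as the move $\delta$ on the conclusion
$A$ of the content. The negative positions on the conclusions of a structure are
its \emph{inputs}, and the positive ones are its \emph{outputs}.

A \emph{slice} selects a content for each $\bot$-box and each stack. Given a
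slice, the links \emph{wire} positions to each other as in
Figure~\ref{fig:wiring}. Positive positions travel downwards and negative ones
upwards. Thus, of two wired positions, one heads into the link, and the other is
its \emph{successor}. Every position has at most one successor and at most one
predecessor.

\begin{figure}[htbp]
\[
\begin{array}{l@{\qquad}rcl}
\ax,\ \cut,\ \text{sync}&(\text{an edge},m)&\leftrightarrow&(\text{the matching edge},m)\\
\otimes,\ \parr&(\text{left},m),\ (\text{right},m)&\leftrightarrow&
  (\text{conclusion},\lft m),\ (\text{conclusion},\rgt m)\\
\der&(A,m)&\leftrightarrow&(\wn A,\star m)\\
\con&(\text{left},\sigma m),\ (\text{right},\sigma m)&\leftrightarrow&
  (\wn A,\inl(\sigma)m),\ (\wn A,\inr(\sigma)m)\\
\bot\text{-box}&\text{rest position}&\leftrightarrow&(\text{lock},\varepsilon)\\
&(\Gamma\text{ in the selected content},m)&\leftrightarrow&(\Gamma\text{ outside},m)\\
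\text{exponential box}&(A,m,\inl(\sigma))&\leftrightarrow&(\oc A,\sigma m)\\
&(A,m,\inr\langle\sigma,\rho\rangle)&\leftrightarrow&(\wn A^\bot,\sigma m,\rho)\\
&(\wn\Gamma\text{ inside},\sigma m,\rho)&\leftrightarrow&
  (\wn\Gamma\text{ outside},\langle\sigma,\rho\rangle m)
\end{array}
\]
\caption{Wiring. The common part of the stack is omitted. For $\con$ and for
exponential boxes, $m$ may be $\delta$.}\label{fig:wiring}
\end{figure}

\paragraph{States and Transitions.}
We record the set $V$ of positions \emph{visited} so far. The tokens sit on the
visited positions that have no visited successor. A position $(e,m,t)$ is
\emph{enabled} if $e$ lies in selected contents, the rest positions of the boxes
and copies around it are visited, and so are the positions $(e,q,t)$ with $q$
enclosing $m$. Rest positions are always enabled. There are four transitions.
\begin{enumerate}
\item \emph{Move.} If a visited position heads into a link other than a sync
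  link, and has an enabled successor, add that successor.
\item \emph{Synchronize.} If all positions heading into a sync link with a given
  stack are visited, add all their successors.
\item \emph{Spawn.} Add an enabled position $(e,\varepsilon,t)$ below a $\onelk$
  link, or $(e,\star\delta,t)$ below a $\der$ link.
\item \emph{Input.} Add an enabled input.
\end{enumerate}
A \emph{run} is a finite sequence of transitions from $\emptyset$ under one
slice, and a \emph{state} is a set reached by a run. A state leaves a
configuration on each edge, for each stack. It is:
\begin{itemize}
\item \emph{quiescent}, if transitions 1--3 add nothing to it;
\item \emph{clean}, if every token sits on an output or on a rest position;
\item \emph{final}, if it is clean and is complete on every conclusion.
\end{itemize}
A closed structure is \emph{deadlock-free} if all its quiescent states, under all
slices, are clean. As in~\cite{DFVY15}, running forever is not a deadlock. On a
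multiplicative structure that is given all its inputs, the machine and its final
states are those of~\cite{DFHY}.

\subsection{Basic Properties}
Transitions only ask that certain positions be visited. So the machine is
\emph{monotone}: if $V$ is quiescent, a run under the same slice whose inputs
belong to $V$ stays inside $V$. In particular a closed structure has, for each
slice, at most one quiescent state. It has one exactly when only finitely many
positions can be visited.

Enabledness prevents a token from overtaking the requests that enclose it. The
next lemma shows that this is only a matter of scheduling, and creates no
deadlocks.

\begin{lemma}[Transport]\label{lem:transport}
In a quiescent state, a token that is neither on an output nor on a rest position
is heading into a sync link or into a locked $\bot$-box.
\end{lemma}
\begin{proof}
Let $p$ be a visited position heading into any other link $v$. We show that $p$
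has a visited successor, by induction on the number of requests enclosing it.
Each such request either heads into $v$ or has come out of $v$. Using the
induction hypothesis in the first case, it is either spawned by $v$ or wired
through $v$ to a visited position.

Suppose $p$ goes up into $\der$, $\con$, $\wk$, or a door $\wn\Gamma$ of an
exponential box. Its outermost enclosing request has come out of $v$. So $v$ is
not $\wk$, and the first signature of $p$ has the form required in
Figure~\ref{fig:wiring}. Suppose $p$ leaves a copy through $A$. The rest position
of this copy has a visited predecessor, so the name of the copy has one of the
two required forms. No other case depends on the form of a signature. Hence $p$
has a successor $p'$.

A request enclosing $p'$ is wired to a request enclosing $p$, or is wired to the
rest position of the copy that $p$ leaves, or is spawned by $v$. In each case it
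is visited. If $p'$ enters a copy through $A$, a request enclosing $p$ has opened
that copy. If it enters through another door, a request enclosing $p'$ is visited
inside the copy, which is therefore open. So $p'$ is enabled, and by quiescence
it is visited.
\end{proof}

Consequently, in a quiescent state, wired positions are both visited or both
unvisited, except at unfired sync links and locked boxes. A request and its
visited successor have the same body. The conclusion of a $\der$ link has one
outermost request, whose body is the configuration of the premiss. The conclusion
of a $\con$ link collects the requests of its premisses, and that of a $\wk$ link
has none.

As in game semantics~\cite{AJM}, the names chosen by the environment do not
matter.

\begin{lemma}[Renaming]\label{lem:rename}
Take a run and assign a new last signature to each of its input requests, so that
requests differing only in their last signature remain distinct. Under a suitable
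slice there is a run that uses the new signatures, and a bijection between the
two last states that preserves edges, the atom or modality pointed to, enclosure
and successors. One state is quiescent if and only if the other is.
\end{lemma}
\begin{proof}
The \emph{shape} of a position is obtained by erasing its signatures. Its
\emph{ancestors} are the requests enclosing it and the rest positions of the
boxes and copies around it. Shape and ancestors determine a position, except for
the last signature of a request and the name carried by the rest position of a
copy.

We build the new run step by step, with a bijection preserving shapes, ancestors
and successors. Corresponding $\bot$-boxes select the same content. A transition
depends on the form of a signature only in the two cases met in the previous
proof, and there the token retraces the step made by one of its ancestors. So the
shape and ancestors of the successor of a token, and whether it is enabled, are
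determined by data that the bijection preserves. The same is true of
synchronizations and spawns. Corresponding transitions are therefore available
in the two states. The positions they add are new on both sides: for successors
because predecessors are unique, for input requests by the choice of signatures,
and otherwise because they are determined by shape and ancestors. Hence the
bijection extends.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Safety: an Exact Criterion}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{The Criterion}
The \emph{payoff} $\kappa_A(x)\in\{-1,0,+1\}$ of a configuration $x$ of $A$
assigns the blame. It is $-1$ when the structure of conclusion $A$ is at fault,
and $+1$ when its environment is. On payoffs, $a\otimes b$ is $-1$ if either
argument is $-1$, and $\max(a,b)$ otherwise. Dually, $a\parr b$ is $+1$ if either
argument is $+1$, and $\min(a,b)$ otherwise. Both operations are monotone, and
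they vanish exactly when $a=b=0$. We set
\begin{gather*}
\kappa_1(\emptyset)=-1,\qquad\kappa_\bot(\emptyset)=+1,\qquad
\kappa_1(\{\varepsilon\})=\kappa_\bot(\{\varepsilon\})=0,\\
\kappa_{A\otimes B}(x)=\kappa_A(x/\lft)\otimes\kappa_B(x/\rgt),\qquad
\kappa_{A\parr B}(x)=\kappa_A(x/\lft)\parr\kappa_B(x/\rgt),\\
\kappa_{\oc A}(x)=\min\bigl(\{0\}\cup\{\kappa_A(x/\sigma):\sigma\delta\in x\}\bigr),\qquad
\kappa_{\wn A}(x)=\max\bigl(\{0\}\cup\{\kappa_A(x/\sigma):\sigma\delta\in x\}\bigr).
\end{gather*}
Observe that $\kappa_{A^\bot}=-\kappa_A$.

The exponential clauses retain the faults of a server and forget those of its
callers. We account for the latter separately. A request of $x$ with body $y$ is
\emph{bad} if it points to $\wn B$ and $\kappa_B(y)=-1$, or if it points to
$\oc B$ and $\kappa_B(y)=+1$. This notion is the same for $A$ and for $A^\bot$.
Along a run, badness always refers to the last state.

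\begin{deff}[Safety]
A state is \emph{fair} if every conclusion has payoff at most $0$ and no input is
a bad request. A structure is \emph{safe} if, under every slice, all its fair
quiescent states are final.
\end{deff}

A closed structure is safe exactly when it is deadlock-free. The first example of
Section~\ref{sec:informal} is unsafe, because the empty state has payoff $-1$.
The other two are safe, because withholding an input gives a conclusion the
payoff $+1$.

\begin{theorem}[Compositionality]\label{th:comp}
Filling the holes of a context with safe structures yields a safe structure. In
particular, every net is safe.
\end{theorem}

A multiplicative structure has finitely many positions, and a state containing
all its inputs is fair. So Theorem~\ref{th:comp} contains the theorem
of~\cite{DFHY}. Our main result adds the converse.

\begin{theorem}[Exact Deadlock Freedom]\label{th:main}
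For a structure $R$ of conclusions $A_1,\dots,A_n$, the following are equivalent.
\begin{enumerate}
\item $R$ is safe.
\item Every closed context is deadlock-free when each of its holes is filled with
  $R$ or with a safe structure.
\item Cutting each $A_i$ against a sync-free net $N_i$ of conclusion $A_i^\bot$
  always gives a deadlock-free structure.
\end{enumerate}
If $R$ is multiplicative, the nets $N_i$ can be taken multiplicative and
choice-free.
\end{theorem}

Call a class of structures a \emph{discipline} if it contains the nets, is closed
under joining two disjoint members by a cut, and has only deadlock-free closed
members. The members of a discipline satisfy condition~3, so we obtain:

\begin{corollary}[Greatest Discipline]
The safe structures form a discipline, which contains every other discipline. The
same holds within the multiplicative structures, and within the choice-free
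multiplicative structures.
\end{corollary}

\subsection{The Proof of Compositionality}
\begin{lemma}\label{lem:complete}
A configuration is complete if and only if it has payoff $0$ and no bad request.
In that case all its bodies have payoff $0$.
\end{lemma}
\begin{proof}
By induction on the formula. For $\otimes$ and $\parr$, the payoff is $0$ exactly
when both parts have payoff $0$. For $\wn A$, payoff $0$ means that the outermost
bodies have payoff at most $0$, and the outermost requests are not bad exactly
when these payoffs are at least $0$. The case of $\oc A$ is dual.
\end{proof}

Safety says nothing directly about a state in which the environment has made a
bad request. The key step is to run the machine again without such requests.

\begin{lemma}[Pruning]\label{lem:prune}
Consider a run of a safe structure, ending in a quiescent state $V$ in which
every conclusion has payoff at most $0$. Then:
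\begin{enumerate}
\item[(a)] every conclusion has payoff $0$;
\item[(b)] if there are bad requests on the conclusions, the first one to be
  visited is an input.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $I$ consist of the inputs in $V$ other than the bad requests. Run the machine
under the same slice for as long as possible, providing the elements of $I$ that
become enabled. By monotonicity we reach a quiescent state $W\subseteq V$.

Let $x$ and $y$ be the configurations of $V$ and $W$ on some conclusion. Let $u$
be a word that leads to a subformula $B$, and suppose that $v\sigma\delta\in y$
for each prefix $v\sigma$ of $u$ ending in a signature. We claim that
\begin{equation}\label{eq:prune}
\kappa_B(y/u)\leq\kappa_B(x/u).
\end{equation}
The proof is by induction on $B$.
\begin{itemize}
\item For $1$, use $y\subseteq x$.
\item For $\bot$, the move $u$ is an enabled input of $W$, so it is in $y$ exactly
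  when it is in $x$.
\item For $\otimes$ and $\parr$, use the monotonicity of these operations.
\item For $\wn C$, every outermost request of $y/u$ is one of $x/u$, and the
  induction hypothesis applies to its body.
\item For $\oc C$, the outermost requests of $y/u$ are exactly those of $x/u$ that
  are not bad. The induction hypothesis applies to their bodies. The bad ones
  have bodies of payoff $+1$, and do not affect the minimum.
\end{itemize}
By~\eqref{eq:prune}, the conclusions and the bodies of the input requests have
payoff at most $0$ in $W$. So $W$ is fair, and hence final. The left-hand side
of~\eqref{eq:prune} is then always $0$. Taking $u$ empty gives~(a). Taking for $u$
the address of a body shows that no output request of $W$ is bad in $V$. Every
position that the given run visits before its first bad input belongs to $W$, by
monotonicity. This gives~(b).
\end{proof}

In the next two proofs we restrict a run to a part of the structure, counting the
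tokens that arrive on the conclusions of this part as its inputs. The restriction
is a run, and it ends in a quiescent state if the original one does.

\begin{lemma}[Boxes]\label{lem:boxes}
A box with safe contents is safe.
\end{lemma}
\begin{proof}
Take a run of the box that ends in a fair quiescent state. For a $\bot$-box,
fairness implies that the lock has been provided. The selected content then has
the same configurations on $\Gamma$ as the box. Its state is fair, hence final,
and so the state of the box is final.

For an exponential box, finitely many copies are open. Outside the box the
formulas $\wn\Gamma$ have payoff $0$, by fairness. They also have payoff $0$ in
each copy, since their outermost bodies there are among those outside.

We claim that in each open copy $\rho$, the edge $\wn A^\bot$ has payoff $0$ and
the edge $A$ has payoff at least $0$. We argue by downward induction on the size
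of $\rho$. The outermost bodies on $\wn A^\bot$ are the configurations of $A$ in
the copies $\inr\langle\sigma,\rho\rangle$, so $\wn A^\bot$ has payoff $0$. By
Lemma~\ref{lem:prune}(a), $A$ cannot have payoff $-1$. This proves the claim. It
follows that $\oc A$ has payoff $0$. It also follows that a copy opened by a
request which is not bad has payoff $0$ on all its conclusions.

Suppose there is a bad request on a conclusion of the box or of a copy, and take
the first one visited. It is not an input of the box, by fairness. It has not
just crossed a door, since its predecessor would be bad. So it is an output of
some copy. That copy was opened earlier, by a request which is not bad, and
Lemma~\ref{lem:prune}(b) gives a contradiction.

There are thus no such bad requests. Every open copy is in a fair state, hence in
a final one. By Lemmas~\ref{lem:transport} and~\ref{lem:complete}, the state of
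the box is final.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:comp}]
By induction on the depth of the context, and by Lemma~\ref{lem:boxes}, its boxes
are safe once the holes are filled. We call \emph{blocks} the boxes and the filled
holes at depth $0$, and treat each block as a single link. Take a run that ends
in a fair quiescent state.

\emph{Step 1: every edge has payoff $0$.} Draw an arrow on each edge of nonzero
payoff, downwards for $+1$ and upwards for $-1$. By fairness, no arrow leaves the
structure through a conclusion. For each link that has an incoming arrow, we
choose an outgoing one.
\begin{itemize}
\item For a block, some conclusion has payoff $-1$. By Lemma~\ref{lem:prune}(a),
  another has payoff $+1$.
\item For $\ax$ and $\cut$, choose the other edge. The links $\onelk$ and $\wk$
  have no arrows.
\item For $\der$ and $\con$, the conclusion never has payoff $-1$. So a premiss
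  has payoff $+1$, and so does the conclusion, which we choose.
\item For $\otimes$, choose a premiss of payoff $-1$ if there is one. Otherwise
  the incoming arrow is on a premiss, and we choose the conclusion, of payoff
  $+1$.
\item For $\parr$, choose the conclusion if it has payoff $+1$. Otherwise no
  premiss has payoff $+1$, so the only incoming arrow is on the conclusion. Then
  we choose a premiss of payoff $-1$.
\item A sync link with an arrow has not fired. So some in-edge misses a token.
  Its type is homogeneous, hence its arrow is outgoing, and we choose it.
\end{itemize}
If there is any arrow, following these choices leads to a simple cycle. This
cycle never joins two premisses of a $\parr$ or $\con$ link, and it leaves each
sync link through an in-edge. It is therefore a switching cycle of the context,
which is impossible.

\emph{Step 2: no edge carries a bad request.} Otherwise take the first one
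visited. It is not an input, by fairness. It is not spawned by a $\der$ link,
since the premiss of that link has payoff $0$. It does not come out of a block, by
Lemma~\ref{lem:prune}(b). So it has crossed some other link, and its predecessor
is an earlier bad request, a contradiction.

By Lemma~\ref{lem:complete}, every edge is complete, so all sync links have fired.
Every block is in a fair state, hence in a final one. By
Lemma~\ref{lem:transport}, no token waits anywhere else. The state is final.
\end{proof}

\subsection{The Proof of Exactness}
We show that a net can act as any fair environment. A \emph{sink} is the
$\bot$-box with empty content, and we \emph{discard} a conclusion $1$ by cutting
it with a sink. For a \emph{probe}, put an axiom of conclusions $\bot,1$ in a
$\bot$-box, and cut the auxiliary $\bot$ with a $\onelk$ link. This is a net of
conclusions $\bot,1$, in which a token waits until the lock is provided.

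A configuration is \emph{standard} if, for each $u$, the last signatures of its
positive requests $u\sigma\delta$ form an initial segment of the sequence
$\inl(\star),\ \inr(\inl(\star)),\ \inr(\inr(\inl(\star))),\dots$

\begin{lemma}[Definability]\label{lem:def}
Let $x$ be a standard configuration of $C$ with no bad positive request. Let
$\Lambda$ be $1$, nothing, or $\bot$, according as $\kappa_C(x)$ is $+1$, $0$, or
$-1$. There is a sync-free net $N$ of conclusions $C,\Lambda$ with the following
property. For every ordering of $x$ in which requests precede the moves they
enclose, $N$ has a run that visits exactly $x$ on $C$, in that order, visits
nothing on $\Lambda$, and ends in a quiescent state. This state is not clean if
$x$ is not complete. If $C$ is multiplicative, $N$ is multiplicative and
choice-free.
\end{lemma}
\begin{proof}
By induction on $C$. We refer to $\Lambda$ as the \emph{spare} conclusion.

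\emph{Atoms.} If $x=\{\varepsilon\}$, take a $\onelk$ link or a sink. If
$x=\emptyset$, take a probe.

\emph{Tensor and par.} Join the nets for $x/\lft$ and $x/\rgt$ with the
appropriate link. Suppose first that this link is a $\parr$ and that the two
payoffs are $+1$ and $-1$. Take a $\bot$-box containing two $\onelk$ links. Cut
its lock with the spare $1$, cut one of its outputs with the spare $\bot$, and
keep the other output as $\Lambda$. In all other cases, discard the spare
conclusions $1$ that are not needed for $\Lambda$. If there are two spare
conclusions $\bot$, join them with a $\parr$ and cut it against a $\bot$-box
containing the tensor of two $\onelk$ links. The lock of this box is $\Lambda$.

\emph{The case $C=\wn A$.} The outermost bodies have payoff at least $0$, so their
nets have no spare $\bot$. Put a dereliction below each conclusion $A$, and
collect these by a comb of contractions ending in a weakening. This produces the
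standard signatures. If there are several spare conclusions, discard all but one.

\emph{The case $C=\oc A$.} Take the nets for the outermost bodies $x/\sigma$. If
there is none, take the net for the complete configuration of $A$ without
requests. Discard every spare $1$. If $\kappa_C(x)=-1$, give each of these nets
the conclusions $A,\wn\bot$, by derelicting its spare $\bot$ or by weakening. Use
the nets as the contents of one $\bot$-box, cut its lock with a $\onelk$ link, and
promote the result. In the copy $\inl(\sigma)$, the slice selects the net for
$x/\sigma$. If $\kappa_C(x)=-1$, cut $\wn\bot$ against a $\bot$-box containing a
promoted $\onelk$ link. The lock of this box is $\Lambda$, and all requests on
$\wn\bot$ stop at its door.

Each construction is a sequence of rules of the sequent calculus with Mix, so it
creates no switching cycle. The new boxes that could feed a spare $\bot$ stay
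locked. Hence no token visits the spare conclusion of a subnet, and the subnets
run as in the induction hypothesis. The new links carry their moves to and from
$C$, and no subnet waits for another, so their runs can be interleaved in the
required order. If $x$ is not complete, a token waits in the probe of a missing
atom.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Theorem~\ref{th:comp} gives $1\Rightarrow2$, and 3 is a special case of 2.

Suppose $R$ is not safe. Take a run ending in a fair quiescent state that is not
final, with configurations $x_i$ on the conclusions $A_i$. By
Lemma~\ref{lem:rename}, we may assume that each $x_i$ is standard as a
configuration of $A_i^\bot$. As such, by fairness, it has payoff at least $0$ and
no bad positive request. Let $N_i$ be given by Lemma~\ref{lem:def}, with its spare
$1$ discarded if it has one.

Cut $R$ against the nets $N_i$. Let $N_i$ follow the order in which the run of $R$
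visits $x_i$, and interleave the runs, so that each output crosses the cut and
becomes the matching input. The last state is quiescent. It is not clean, since
either the state of $R$ is not clean or some $x_i$ is not complete. So 3 fails.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Multiplicative Case}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
In this section $R$ is multiplicative, as in~\cite{DFHY}. It may have cuts,
multi-boxes and sync links on any formulas. Its inputs and outputs are the atoms
of its conclusions.

\subsection{A Geometric Form of Safety}
Fix a slice. The \emph{prerequisites} of a position are its predecessor, the rest
positions of the boxes around it and, if it comes out of a sync link, all
positions heading into that link. For an input $n$ and an output $p$, write
$n\leadsto p$ if a chain of prerequisites leads from $n$ to $p$. Each position can
be added in only one way. So withholding some inputs removes from the quiescent
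state exactly these inputs and the positions that depend on them.

Two atoms are \emph{adjacent} if they lie in the same conclusion and their
nearest common connective is a $\otimes$. A \emph{crown} consists of distinct
inputs $n_i$ and distinct outputs $p_i$, indexed modulo some $k\geq1$, such that
$n_i\leadsto p_i$, and the adjacent pairs among these $2k$ atoms are exactly the
pairs $\{p_i,n_{i+1}\}$.

\begin{theorem}[Crowns]\label{th:crown}
A multiplicative structure is safe if and only if, under every slice, it reaches
a final state when given all its inputs, and it has no crown.
\end{theorem}
\begin{proof}
For a set $M$ of atoms of the conclusions, let $\kappa(M)$ be the $\parr$ of the
payoffs of the conclusions when exactly $M$ is missing. It is $0$ only for
$M=\emptyset$, and fairness means $\kappa(M)\leq0$. We use two dual facts.
\begin{enumerate}
\item[(i)] If $\kappa(M)=-1$, there is a nonempty set $P\subseteq M$ of pairwise
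  non-adjacent outputs such that every other atom of $M$ is adjacent to one of
  them.
\item[(ii)] If $\kappa(M)=+1$, there is a nonempty set of pairwise adjacent inputs
  in $M$ such that every other atom of $M$ is non-adjacent to one of them.
\end{enumerate}
Fact (i) is proved by induction on the formula. At a $\otimes$, take the set given
by one side of payoff $-1$. At a $\parr$, take the union of the sets given by the
sides that meet $M$.

Let $R$ be safe. The quiescent state with all inputs is fair, hence final. Suppose
$M$ is the set of atoms of a crown. No two of its inputs are adjacent, and each is
adjacent to an output, so $\kappa(M)=-1$ by (ii). Withhold exactly the inputs in
$M$. The missing atoms are those of $M$, and possibly further outputs, which
cannot raise the payoff. The resulting quiescent state is fair and not final, a
contradiction.

Conversely, assume the first condition, and take a fair quiescent state that is
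not final. Its set $M$ of missing atoms contains an input, so $\kappa(M)=-1$.
Moreover, each output in $M$ depends on an input in $M$. Take $P$ as in (i). On
the inputs of $M$ together with $P$, draw an arc from $n$ to $p$ if $n\leadsto p$,
and from $p$ to $n$ if they are adjacent. Every vertex has an incoming arc, so
there is a shortest cycle $n_1,p_1,\dots,n_k,p_k$.

No two of the $p_i$ are adjacent. By minimality, $p_i$ is adjacent to $n_j$ only
for $j=i+1$. If $n_i$ and $n_j$ were adjacent, then $p_{i-1},n_i,n_j,p_{j-1}$ would
induce a path on four vertices. Both this path and its complement are connected,
whereas the nearest common connective of the four atoms disconnects one of the
two. So the cycle is a crown.
\end{proof}

\subsection{Safe Formulas}
\begin{theorem}[Safe Formulas]\label{th:formulas}
The correctness criterion of \SMLL\ still guarantees deadlock freedom when sync
links act on arbitrary homogeneous formulas. If a multiplicative formula $A$ is
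not homogeneous, there is a closed, sync-free \SMLL\ net that deadlocks when one
unary sync link is inserted on a certain edge of type $A$.
\end{theorem}
\begin{proof}
The first statement is a case of Theorem~\ref{th:comp}. For the second, take an
axiom of conclusions $A^\bot,A$, with a sync link below $A$. Every output depends
on every input. Choose two atoms of opposite signs in $A$. They are adjacent
either in $A$ or in $A^\bot$, and there they form a crown with $k=1$. By
Theorems~\ref{th:crown} and~\ref{th:main}, the structure deadlocks when cut
against two sync-free \SMLL\ nets. Erasing the sync link from the result leaves a
net.
\end{proof}

\subsection{Complexity}
\begin{theorem}\label{th:conp}
Safety of multiplicative structures is coNP-complete. It is already coNP-hard for
structures made of $\ax$, $\otimes$ and $\parr$ links.
\end{theorem}
\begin{proof}
A slice and a set of inputs determine a quiescent state, which can be computed and
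checked in polynomial time. So safety is in coNP.

For hardness, take a CNF formula with nonempty clauses $C_j$, indexed cyclically.
For each occurrence $o$ of a literal, list the $d_o$ occurrences of the
complementary literal. Take axioms $a(o,i)$, for $0\leq i\leq d_o$, each with an
input $n(o,i)$ and an output $p(o,i)$. For each $j$, form the conclusion
\[
\Bigl(\bigparr_{o\in C_j}p(o,d_o)\Bigr)\otimes\Bigl(\bigparr_{o\in C_{j+1}}n(o,0)\Bigr).
\]
For each complementary pair $\{o,o'\}$, with $o'$ at place $i$ in the list of $o$
and $o$ at place $i'$ in the list of $o'$, form the conclusion
\[
\bigl(p(o,i-1)\parr n(o',i')\bigr)\otimes\bigl(p(o',i'-1)\parr n(o,i)\bigr).
\]
A quiescent state is given by the set $M$ of axioms whose input is withheld. It is
final exactly when $M$ is empty. It is fair exactly when:
\begin{itemize}
\item if $a(o,0)\in M$ for some $o\in C_{j+1}$, then $a(o',d_{o'})\in M$ for some
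  $o'\in C_j$;
\item if $a(o,i)\in M$ with $i\geq1$, then $a(o,i-1)\in M$ and
  $a(o',i')\notin M$, where $o',i'$ are as in the second display.
\end{itemize}
Call $o$ \emph{full} if all its axioms are in $M$. If $M$ is fair and nonempty,
going backwards around the clauses we find a full occurrence in each of them.
Complementary occurrences cannot both be full, so the formula is satisfiable.
Conversely, a satisfying assignment gives a true occurrence in each clause, and
the axioms of these occurrences form a fair nonempty set $M$. So the structure is
safe exactly when the formula is unsatisfiable.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Computing with Cyclic Structures}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
One would like an effective form of safety, such as Theorem~\ref{th:crown}, for
all structures. There is none, although structures are simply typed and tokens
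carry no data.

\begin{theorem}[Undecidability]\label{th:undec}
Safety is $\Pi^0_1$-complete, already for closed structures. Hence every
recursively enumerable discipline omits some safe structure.
\end{theorem}

\subsection*{The Proof}
A failure of safety is witnessed by a finite run, so safety is in $\Pi^0_1$. For
hardness we use Post's correspondence problem~\cite{Post}. Given pairs
$(u_k,v_k)$ of nonempty words over an alphabet $\Sigma$, it asks for a nonempty
sequence of indices along which the $u_k$ and the $v_k$ have the same
concatenation. This problem is $\Sigma^0_1$-complete.

\paragraph{Programming with Structures.}
A \emph{server} is an edge of type $\oc A$, and a \emph{call} to it is a
dereliction connected to that edge. We do not need correctness, so any finite
pattern of calls to servers can be wired using axioms, cuts, contractions,
weakenings and auxiliary doors. When the request of a call opens a copy, the
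wiring carries every move unchanged between the premiss of the dereliction and the
conclusion $A$ of that copy. These two edges then act as if joined by a cut.

We write $R_1\oplus\dots\oplus R_k$ for the $\bot$-box with these contents, whose
lock is cut with a $\onelk$ link. The server $\Omega$ is an exponential box
containing an axiom, one conclusion of which is derelicted to $\wn A^\bot$. A call
to $\Omega$ opens infinitely many copies. A \emph{signal} is a server of type
$\oc\bot$, and it is called by a dereliction below a $\onelk$ link. The signal
$\sig(X_1,\dots,X_k)$ is the box containing a sink and one call to each of the
signals $X_1,\dots,X_k$. Finally, $D$ is a probe whose two conclusions are cut
together. It is closed, and its only quiescent state is not clean.

\paragraph{Comparing Two Words.}
Let $w$ be a word over $\Sigma\times\{0,1\}$, and call the second component of a
letter its \emph{colour}. We build a closed structure $K_w$. Let $r=(c,\prec)$
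range over the four pairs made of a colour $c$ and of one of the two orders $<$,
$>$ on the places of $w$. Each place $i$ receives four signals $P_i^r$ and offers
four signals $E_i^r$.
\begin{enumerate}
\item For each $r=(c,\prec)$ and each colour $b$, a chain of signals runs through
  the places in the order $\prec$. It starts with $\sig()$. At a place $i$ of
  colour $b$, the current signal $X$ is replaced by $\sig(X,P_i^r)$. We let
  $E_i^r$ be the new signal if $b=c$, and the old one otherwise.
\item For each letter $\alpha$, a chain of servers of type
  $\oc(\oc\bot\otimes\oc\bot\otimes\oc\bot\otimes\oc\bot)$ runs from left to
  right. It starts with $\Omega$. At a place $i$ carrying $\alpha$, the current
  server $H$ is replaced by a box with content
  \[
  (\text{return the four signals }E_i^r)\ \oplus\ (\text{call $H$ and return its answer}).
  \]
  The last server of this chain is $G_\alpha$.
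\item A place $i$ carrying $(a,b)$ calls $G_{(a,1-b)}$ once. The answer provides
  the signals $P_i^r$, and the place calls each of them.
\end{enumerate}

\begin{lemma}\label{lem:compare}
$K_w$ has a quiescent state, under some slice, if and only if the letters of
colour $0$ and those of colour $1$ spell the same word over $\Sigma$.
\end{lemma}
\begin{proof}
Under a slice, the call that place $i$ makes to $G_{(a,1-b)}$ either reaches
$\Omega$ or selects a place $f(i)$ with the same symbol $a$ and the opposite
colour. These calls open different copies, so every such function $f$ arises from
some slice. A call to $P_i^r$ then reaches the box $E^r_{f(i)}$. After finitely
many steps, it causes one call to $P_j^r$ for each place $j$ of the colour of
$f(i)$ such that
\[
j\preceq f(i)\ \text{ if this colour is $c$},\qquad j\prec f(i)\ \text{ otherwise}.
\]
Write $i\to_rj$ in this case. Only finitely many positions can be visited exactly
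when $f$ is total and the four relations $\to_r$ are acyclic.

Assume this is so. Let $j$ have colour $c$, and let $i$ have the other colour. We
cannot have both $i\to_rj$ and $j\to_ri$, so
\[
j\preceq f(i)\quad\text{implies}\quad f(j)\preceq i .
\]
Taking $j=f(i)$ with both orders gives $f(f(i))=i$. Since $c$ is arbitrary, $f$ is
an involution. Taking $i=f(j')$ shows that $j\leq j'$ implies $f(j)\leq f(j')$. So
$f$ is an increasing bijection between the two colours that preserves symbols, and
the two words are equal.

Conversely, suppose the words are equal, and let $f$ match the places of equal
rank in the two colours. Count ranks along $\prec$. An arc $i\to_rj$ never
increases the rank, and it decreases it when $j$ does not have colour $c$. Colours
alternate along arcs, so there is no cycle.
\end{proof}

\paragraph{Generating the Words.}
Route the servers $G_\alpha$ back through the places, from right to left. The
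wires between two consecutive places then form a fixed finite list, which we
bundle with $\otimes$ and $\parr$ links into one formula $B$. So $K_w$ is a chain
of structures joined by cuts. It consists of a left end $L$ of conclusion $B$, one
cell of conclusions $B^\bot,B$ for each place, and a right end of conclusion
$B^\bot$. Each cell depends only on its letter.

Let $S_k$ be the chain of cells for $u_k$ in colour $0$ followed by $v_k$ in
colour $1$. Form an exponential box of conclusion $\oc B$ whose content chooses,
with $\oplus$, an index $k$ and one of two options. Either $S_k$ is cut with $L$
and $\wn B^\bot$ comes from a weakening, or the conclusion $B^\bot$ of $S_k$ is
derelicted to $\wn B^\bot$, making a recursive call. Let the right end call this
box once, and put $D$ beside the result.

A slice either unfolds the box forever, or selects a nonempty sequence of indices.
In the second case the tokens move as in the corresponding $K_w$, apart from
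finite detours through the doors of the box. By Lemma~\ref{lem:compare}, the whole
structure has a quiescent state exactly when the instance has a solution. Because
of $D$, no quiescent state is clean. So the structure is safe exactly when the
instance has no solution. \qed

%%%%%%%%%%%%%%%%%%%%
\section{Discussion}
%%%%%%%%%%%%%%%%%%%%
\paragraph{Choice in the Contexts.}
The nets of Lemma~\ref{lem:def} use a multi-box under each $\oc$, so that
different calls can be treated differently. This cannot be avoided. Let $R$, of
conclusion $\wn\oc\bot$, make two calls. In the first it passes $\Omega$, and in
the second a server containing a sink and $D$. An environment that calls only the
second server, and provides its token, is fair. So $R$ is unsafe.

However, $R$ does not deadlock against any choice-free net $N$ of conclusion
$\oc\wn1$. Give $N$ the two requests of $R$. If $N$ can make no request in return,
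a quiescent state of $N$ is fair, hence final, and the joint state is clean. If it
can make one, then by Lemma~\ref{lem:rename} it can make one inside the first
call, since it has only one slice. That request reaches $\Omega$, and there is no
quiescent state.

\paragraph{Choices That Depend on Data.}
We let the slice choose freely. When a measurement or a memory selects the content
of a box, as in~\cite{DFHY,DFVY17}, each execution still follows some slice. Safety
then remains sufficient, but we do not claim that it is necessary, since some
slices may never occur.

%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions}
%%%%%%%%%%%%%%%%%%%%%
The implication from correctness to deadlock freedom becomes an equivalence when
correctness is replaced by safety and deadlock freedom is required in all
contexts. No compositional criterion that accepts the nets can accept more than
the safe structures. No criterion can accept exactly these in polynomial time in
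the multiplicative case, unless P${}={}$NP, or effectively in the general case.

Two matters are not settled here. We have not defined synchronization on formulas
that contain modalities. We also leave open whether the choice-free structures
with exponentials have a greatest discipline of their own.

\end{document}
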